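\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}

\title[Normalized mountain pass solutions in high dimensions]{Existence and nonexistence of normalized mountain pass solutions for coupled Sobolev critical Schr\"odinger equations in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the system
$$
\begin{cases}
-\Delta u+\lambda_1u=\mu_1|u|^{2^*-2}u+\nu\alpha|u|^{\alpha-2}|v|^\beta u&\text{in }\R^N,\\
-\Delta v+\lambda_2v=\mu_2|v|^{2^*-2}v+\nu\beta|u|^\alpha|v|^{\beta-2}v&\text{in }\R^N,
\end{cases}
$$
with prescribed $L^2$-norms, where $\alpha,\beta>1$, $\gamma:=\frac N2(\alpha+\beta-2)<2$ and $\nu>0$ is small. A mountain pass solution is known to exist for $N=3,4$, and the scalar analogue has one for every $N\ge3$. We show that the system behaves differently in high dimensions. If $\mu_1=\mu_2$ and $\gamma\ne\min\{\alpha,\beta\}$, then for arbitrary masses the mountain pass level is a critical value if and only if $N\le4$, or $N=5$ and $\gamma<\min\{\alpha,\beta\}$. Thus the Soave-type question of Bartsch, Li and Zou has a negative answer in every dimension $N\ge6$. Unequal $\mu_1,\mu_2$ are also treated. They allow a further regime, in which the mountain pass level is attained although the local minimum is not.
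\end{abstract}
\maketitle

\section{Introduction and main results}

Two-component condensates and interacting optical beams are modelled by systems of the form
$$
\begin{cases}
-i\partial_t\Psi_1=\Delta\Psi_1+\mu_1|\Psi_1|^{p_1-2}\Psi_1+\nu\alpha|\Psi_1|^{\alpha-2}|\Psi_2|^\beta\Psi_1,\\
-i\partial_t\Psi_2=\Delta\Psi_2+\mu_2|\Psi_2|^{p_2-2}\Psi_2+\nu\beta|\Psi_1|^\alpha|\Psi_2|^{\beta-2}\Psi_2.
\end{cases}
$$
The flow conserves the mass of each component. One therefore looks for standing waves $(e^{i\lambda_1t}u,e^{i\lambda_2t}v)$ with given masses and unknown frequencies, called normalized solutions. For $\nu>0$ the theory depends on the position of the exponents relative to $2+\frac4N$.
\begin{itemize}
\item If $p_1,p_2,\alpha+\beta$ all lie below it, one minimizes the energy globally; see \cite{GJ16}.
\item If they all lie above it, solutions come from minimax or continuation arguments; see \cite{BJS,BZZ}.
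\item In the mixed case one expects a local minimizer and a mountain pass solution. For $\alpha+\beta<2+\frac4N<p_1,p_2<2^*$ and small $\nu$, Gou and Jeanjean \cite{GJ18} found both when $2\le N\le4$. For $N\ge5$ they found only the first, assuming $\alpha,\beta\ge\frac N2(\alpha+\beta-2)$.
\end{itemize}
The restriction $N\le4$ comes from a Liouville theorem \cite[Lemma A.2]{Ik}, which makes both frequencies positive and so prevents loss of mass.

For the scalar Sobolev critical equation
\begin{equation}\label{scalar}
-\Delta u+\lambda u=|u|^{2^*-2}u+\nu|u|^{q-2}u,\qquad \|u\|_2=a,\qquad 2<q<2+\tfrac4N,
\end{equation}
Soave \cite{So} obtained a local minimizer and asked for a second solution. A mountain pass solution was found by Jeanjean and Le \cite{JL} for $N\ge4$ and by Wei and Wu \cite{WW} for $N=3$. Luo, Yang and Yang \cite{LYY} have recently classified the positive solutions of \eqref{scalar}. For systems with mass subcritical self-interaction and Sobolev critical coupling, a mountain pass solution also exists in every dimension $N\ge3$; see Guo, He, Shuai and Zhong \cite{GHSZ}, and also \cite{LLZ}.

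This paper concerns the opposite arrangement,
\begin{equation}\label{sys}
\begin{cases}
-\Delta u+\lambda_1u=\mu_1|u|^{p-2}u+\nu\alpha|u|^{\alpha-2}|v|^\beta u,\\
-\Delta v+\lambda_2v=\mu_2|v|^{p-2}v+\nu\beta|u|^\alpha|v|^{\beta-2}v,
\end{cases}
\qquad p:=2^*=\frac{2N}{N-2},
\end{equation}
on $T(a,b):=\{(u,v)\in H^1(\R^N)^2:\|u\|_2=a,\ \|v\|_2=b\}$, with $\alpha+\beta<2+\frac4N$. For $N=3,4$ and $\mu_1=\mu_2$, Bartsch, Li and Zou \cite{BLZ} constructed a local minimizer and asked whether there is a solution of mountain pass type \cite[Remark 1.3 a)]{BLZ}. Zhang, Zhong and Zhou \cite{ZZZ} proved that there is, in the same dimensions and for all $\mu_1,\mu_2>0$. In view of \cite{JL,GHSZ} one might expect the restriction on $N$ to be technical. We show that it is not.

We assume throughout that
\begin{equation}\label{H}
N\ge5,\qquad a,b,\mu_1,\mu_2>0,\qquad \alpha,\beta>1,\qquad \gamma:=\tfrac N2(\alpha+\beta-2)<2 .
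\end{equation}
In particular $\alpha,\beta<2$. Without loss of generality the components are labelled so that
\begin{equation}\label{label}
\mu_1>\mu_2,\qquad\text{or}\qquad \mu_1=\mu_2\ \text{ and }\ \beta\le\alpha .
\end{equation}
Put
$$
K_1=\|\nabla u\|_2^2,\quad K_2=\|\nabla v\|_2^2,\quad A_1=\mu_1\|u\|_p^p,\quad A_2=\mu_2\|v\|_p^p,\quad W=\int_{\R^N}|u|^\alpha|v|^\beta,
$$
and $K=K_1+K_2$, $A=A_1+A_2$. The energy is $I_\nu=\frac12K-\frac1pA-\nu W$. Let $S$ be the Sobolev constant, and define the bubble energy $\Sigma$ and a radius $\rho_0$ by
$$
\Sigma=\tfrac1N\mu_1^{-\frac{N-2}2}S^{\frac N2},\qquad \mu_1S^{-\frac p2}\rho_0^{p-2}=\tfrac12 .
$$
With $(t\star u)(x)=t^{N/2}u(tx)$, the two levels of interest are
$$
m_\nu(a,b)=\inf_{T(a,b)\cap\{K<\rho_0^2\}}I_\nu,\qquad
M_\nu(a,b)=\inf_{(u,v)\in T(a,b)}\ \max_{t>0}I_\nu(t\star(u,v)).
$$
By Lemma \ref{geom}, $M_\nu$ is the mountain pass level, with or without radial symmetry. The words ``for small $\nu$'' mean for all $\nu\in(0,\nu_*)$, with $\nu_*>0$ depending on the data in \eqref{H}. We write $X\sim Y$ if $X/Y$ stays between two positive constants as $\nu\to0$.

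We begin with the local minimizer. The first condition below is that of \cite{GJ18}.

\begin{theorem}\label{T1}
Suppose that $\gamma\le\min\{\alpha,\beta\}$ or that $\beta a^2=\alpha b^2$. Then for small $\nu$ the level $m_\nu(a,b)$ is attained by a positive radial solution of \eqref{sys} with $\lambda_1,\lambda_2>0$.
\end{theorem}

Our main result holds for all masses.

\begin{theorem}\label{T2}
Assume \eqref{H} and \eqref{label}. For small $\nu$ the following hold.
\begin{itemize}
\item[(i)] If $N=5$ and $\gamma<\beta$, then $M_\nu(a,b)<m_\nu(a,b)+\Sigma$, and \eqref{sys} has a positive radial solution in $T(a,b)$ at the level $M_\nu(a,b)$, with $\lambda_1,\lambda_2>0$.
\item[(ii)] If $N\ge6$, $\gamma<\beta$ and $\gamma\le\alpha$, then $M_\nu(a,b)=m_\nu(a,b)+\Sigma$, and this is not a critical value of $I_\nu$ on $T(a,b)$.
\item[(iii)] If $N\ge5$ and $\gamma>\beta$, then $\Sigma-M_\nu(a,b)\sim\nu^{\frac2{2-\beta}}$ and $M_\nu(a,b)<m_\nu(a,b)+\Sigma$. Nevertheless $M_\nu(a,b)$ is not a critical value of $I_\nu$ on $T(a,b)$.
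\end{itemize}
\end{theorem}

No sign or symmetry is assumed in (ii) and (iii). Together with \cite[Theorem 1.2]{ZZZ}, which covers $N=3,4$, we obtain the answer in the setting of \cite{BLZ}.

\begin{corollary}
Let $N\ge3$, $\mu_1=\mu_2>0$, $a,b>0$, $\alpha,\beta>1$, $\gamma<2$ and $\gamma\neq\min\{\alpha,\beta\}$. For small $\nu$, the mountain pass level is a critical value if and only if $N\le4$, or $N=5$ and $\gamma<\min\{\alpha,\beta\}$.
\end{corollary}

For example, if $N=5$ and $\alpha=\beta$, a mountain pass solution exists for $1<\alpha<\frac54$ and does not exist for $\frac54<\alpha<\frac75$.

The range $\alpha<\gamma<\beta$ occurs only when $\mu_1>\mu_2$. There the answer for $N\ge6$ depends on the masses.

\begin{theorem}\label{T3}
Let $N\ge6$, $\mu_1>\mu_2$ and $\alpha<\gamma<\beta$. There are numbers $\sqrt{\alpha/\beta}\le R_1\le R_2<\infty$, depending only on $N,\alpha,\beta$, such that for small $\nu$:
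\begin{itemize}
\item[(i)] if $a/b<R_1$, then $m_\nu(a,b)$ is attained, and $M_\nu(a,b)=m_\nu(a,b)+\Sigma$ is not a critical value;
\item[(ii)] if $a/b>R_2$, then $m_\nu(a,b)$ is not attained, and $M_\nu(a,b)$ is attained by a positive radial solution with $\lambda_1,\lambda_2>0$.
\end{itemize}
\end{theorem}

\begin{remark}\rm
We do not treat the borderline $\gamma=\beta$, nor the ratios $a/b\in[R_1,R_2]$ in Theorem \ref{T3}. The theorems do not exclude solutions above the mountain pass level. For instance, if $\alpha=\beta$, $a=b$ and $\mu_1=\mu_2$, the solution of \cite{JL} gives one with $u=v$.
\end{remark}

The thresholds can be understood as follows. A bubble of width $\varepsilon$ placed in $u$ takes mass of order $\varepsilon^2$ from the local minimizer, which costs energy $\lambda_1\varepsilon^2$. Its interaction with the minimizer gains $\varepsilon^{(N-2)/2}$, and this has lower order only for $N\le5$. In \eqref{scalar} the subcritical term supplies a larger gain in every dimension. The coupling in \eqref{sys}, however, grows less than quadratically in $u$, and it supplies no such gain when $\gamma<\beta$. When $\gamma>\beta$, a small peak of $v$ under the bubble gains more energy than the whole local minimizer, and the mass of $v$ is no longer bound.

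The main new step is a lower bound for the energy that is uniform in the width of the bubble. We obtain it by cutting $u$ horizontally and controlling $v$ by the mass of the part cut off (Lemmas \ref{coupling} and \ref{split}). A local Pohozaev argument replaces the Liouville theorem (Lemma \ref{mult}). The other tools are known. The fibering analysis follows \cite{So,BLZ}, minimization on $L^2$-balls follows \cite{BM,MS,ZZZ}, and test functions consisting of a minimizer plus a bubble were used in \cite{Ta,JL,WW,ZZZ}.

Section \ref{S2} treats the local minimizer. Section \ref{S3} contains the variational analysis of $M_\nu$. In Section \ref{S4} we study the limit $\nu\to0$ and prove Theorems \ref{T2} and \ref{T3}.

\section{The local minimizer and the proof of Theorem \ref{T1}}\label{S2}

\subsection{Local minimal structure}
Let $D(a,b)=\{(u,v)\in H^1(\R^N)^2:\|u\|_2\le a,\ \|v\|_2\le b\}$. On this set $W\le CK^{\gamma/2}$ by the Gagliardo--Nirenberg inequality. The Sobolev inequality gives $A\le\mu_1S^{-p/2}K^{p/2}$, and $A_i\le\frac12K_i$ whenever $K_i\le\rho_0^2$. Hence
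\begin{equation}\label{sob}
\max_{t>0}\Big(\frac{t^2}2K-\frac{t^p}pA\Big)=\frac1NK^{\frac N2}A^{-\frac{N-2}2}\ge\Sigma\qquad\text{if }A>0 .
\end{equation}
Put $L=\nu^{-1/(2-\gamma)}$ and
$$
\varphi(t)=I_\nu(t\star(u,v))=\frac{t^2}2K-\frac{t^p}pA-\nu t^\gamma W,\qquad J(u,v)=\max_{t>0}\varphi(t).
$$

\begin{lemma}\label{fiber}
For small $\nu$ the following hold.
\begin{itemize}
\item[(i)] For $(u,v)\in D(a,b)\setminus\{0\}$, the function $\varphi$ has exactly one critical point $t_{u,v}$ with positive value. It is the global maximum, $t_{u,v}^2K>\rho_0^2$, and $J\ge\rho_0^2/8$. Both $t_{u,v}$ and $J$ are $C^1$ functions of $(K,A,W)$.
\item[(ii)] The levels $m_\nu,M_\nu$ do not change if $T(a,b)$ is replaced by $D(a,b)\setminus\{0\}$, or if only radial pairs are admitted. Moreover $-m_\nu(a,b)\sim L^{-2}$.
\item[(iii)] $\varphi(t)\ge m_\nu(a,b)$ for $0<t\le t_{u,v}$.
\end{itemize}
\end{lemma}

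\begin{proof}
At $t_0=\rho_0/\sqrt K$ we have $\varphi\ge\rho_0^2/4-C\nu$ and $t_0\varphi'\ge\rho_0^2/2-C\nu>0$. The function $t^{1-\gamma}\varphi'(t)=t^{2-\gamma}K-t^{p-\gamma}A-\gamma\nu W$ has a single critical point, a maximum. So $\varphi'$ has exactly one zero beyond $t_0$, and it is simple. Any other zero is a minimum of $\varphi$ with negative value. This proves (i).

Schwarz rearrangement preserves the masses and $A$, does not increase $K$, and does not decrease $W$. A pair in $D(a,b)$ can be approximated by compactly supported ones. The missing masses can then be supplied by multiples of $t\star\chi$ with $t\to0$, where $\chi$ is smooth, radial and supported in an annulus. This changes $K,A,W$ arbitrarily little, which proves the first part of (ii). For $K\le\rho_0^2$ we have $I_\nu\ge K/4-C\nu K^{\gamma/2}\ge-CL^{-2}$. Dilating a fixed positive pair by a small multiple of $L^{-1}$ gives $m_\nu\le-cL^{-2}$.

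Finally, (iii) follows from (ii) for $t<t_0$, and $\varphi$ is positive on $[t_0,t_{u,v}]$.
\end{proof}

A \emph{symmetric solution} is a pair in $D(a,b)$ of positive, radial, nonincreasing functions solving \eqref{sys} with some $\lambda_1,\lambda_2\ge0$. Such a pair is bounded and $C^2$ by \cite{BK} and elliptic regularity. It satisfies the Nehari and Pohozaev identities
\begin{equation}\label{ids}
K_1+\lambda_1\|u\|_2^2=A_1+\alpha\nu W,\qquad K_2+\lambda_2\|v\|_2^2=A_2+\beta\nu W,\qquad K=A+\gamma\nu W .
\end{equation}
Consequently
\begin{equation}\label{sum}
\lambda_1\|u\|_2^2+\lambda_2\|v\|_2^2=d\nu W,\qquad d:=\alpha+\beta-\gamma>0 .
\end{equation}
We often use that a nonnegative radial nonincreasing function $f$ satisfies $f(r)\le C\|f\|_sr^{-N/s}$. Recall also that at a minimizer over $D(a,b)$ the multipliers are nonnegative, and that a multiplier vanishes if its constraint is inactive.

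\begin{lemma}\label{relaxed}
For small $\nu$ there is a symmetric solution with $K<\rho_0^2$ and $I_\nu=m_\nu(a,b)$. We call any such pair a \emph{relaxed minimizer}.
\end{lemma}

\begin{proof}
Take a rearranged minimizing sequence with weak limit $(u,v)\in D(a,b)$. By radial compactness $W$ converges. By the Brezis--Lieb lemma \cite{BL}, $K$ and $A$ split into their values at the limit and at the remainder. The remainder has $K\le\rho_0^2+o(1)$, so $K/2-A/p\ge o(1)$ for it. Hence $I_\nu(u,v)\le m_\nu<0$, which forces $W>0$ and $K<\rho_0^2$. The multiplier rule and the strong maximum principle finish the proof.
\end{proof}

\subsection{Existence of the local minimizer and the cost of mass}
If $(u,v)$ is a positive solution of \eqref{sys} and $\ell>0$, then $\ell\star(u,v)$ solves
\begin{equation}\label{scaled}
\begin{cases}
-\Delta u+\lambda_1u=\delta\mu_1u^{p-1}+\tau\alpha u^{\alpha-1}v^\beta,\\
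-\Delta v+\lambda_2v=\delta\mu_2v^{p-1}+\tau\beta u^\alpha v^{\beta-1},
\end{cases}
\qquad\delta=\ell^{2-p},\quad\tau=\nu\ell^{2-\gamma},
\end{equation}
with the multipliers multiplied by $\ell^2$. Working \emph{at scale $\ell$} means that $u,v,\lambda_i,K,A,W$ refer to this rescaled pair. At scale $L$ we have $\tau=1$ and $\delta\to0$. The functional $L^2I_\nu$ becomes
$$
E=\tfrac12K-\tfrac\delta pA-W,
$$
and $e(a,b):=L^2m_\nu(a,b)$ is its minimum on $D(a,b)\cap\{K<\rho_0^2L^2\}$.

The obstruction to a positive $\lambda_1$ is the limit system
\begin{equation}\label{zero}
-\Delta u=\alpha u^{\alpha-1}v^\beta,\qquad-\Delta v+\lambda_2v=\beta u^\alpha v^{\beta-1},\qquad\lambda_2>0 .
\end{equation}
Let $R_1$ be the infimum of $\|u\|_2/\|v\|_2$ over its positive radial $H^1$ solutions, with $R_1=\infty$ if there are none.

\begin{lemma}\label{limit}
\begin{itemize}
\item[(i)] If \eqref{zero} has a positive $H^1$ solution, then $\gamma>\alpha$ and $\beta\|u\|_2^2>\alpha\|v\|_2^2$. Thus $R_1\ge\sqrt{\alpha/\beta}$, and $R_1=\infty$ if $\gamma\le\alpha$.
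\item[(ii)] Let $\nu_n\to0$ and $a_n\in[a/2,a]$. Suppose that relaxed minimizers for $(a_n,b)$ have $\lambda_1\to0$ at scale $L$. Then \eqref{zero} has a positive radial $H^1$ solution with $\|u\|_2\le a$ and $\|v\|_2=b$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\alpha W=K_1<K=\gamma W$. Put $\bar u=u/\sqrt\alpha$, $\bar v=v/\sqrt\beta$ and $F=u^\alpha v^\beta$. Then $-\Delta\bar u=F/\bar u$ and $-\Delta\bar v+\lambda_2\bar v=F/\bar v$. Testing the difference with $(\bar v-\bar u)_+$ gives $\bar v\le\bar u$. The two functions differ because $\lambda_2>0$.

(ii) From $K/4-W\le E\le-c$ and $W\le CK^{\gamma/2}$ we get $K\sim W\sim1$. Along a subsequence the minimizers converge weakly to some $(u_0,v_0)$, and $W\to W(u_0,v_0)>0$. By \eqref{sum}, $\lambda_2>0$. Hence $\|v\|_2=b$ and $\lambda_2\to\lambda:=dW(u_0,v_0)/b^2$. The limit solves \eqref{zero} with multiplier $\lambda$, and its own identity \eqref{sum} gives $\|v_0\|_2=b$.
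\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Apply Lemma \ref{limit} and its counterpart with the components exchanged. Under either hypothesis, both multipliers of a relaxed minimizer are positive for small $\nu$. So it lies in $T(a,b)$.
\end{proof}

\begin{corollary}\label{cost}
If $a/b<R_1$, there is $c>0$ such that for small $\nu$
$$
e(\sqrt{a^2-\sigma},b)\ge e(a,b)+c\sigma\qquad\text{for }0\le\sigma<a^2 .
$$
If in addition $\gamma\le\beta$, then $m_\nu(a,b)$ is attained.
\end{corollary}

\begin{proof}
The function $f(s)=e(\sqrt s,b)$ is nonincreasing. By Lemma \ref{limit}(ii), for small $\nu$ and all $s\in[a^2/4,a^2]$, relaxed minimizers for $(\sqrt s,b)$ have $\lambda_1\ge c_1>0$ at scale $L$. In particular $\|u\|_2^2=s$. As $s'\downarrow s$,
$$
f(s')\le E(\sqrt{s'/s}\,u,v)=f(s)-\tfrac12\lambda_1(s'-s)+o(s'-s).
$$
So $f'\le-c_1/2$ almost everywhere on this interval, and the inequality follows by monotonicity. If $\gamma\le\beta$, the counterpart of Lemma \ref{limit} gives $\lambda_2>0$ as well.
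\end{proof}

\section{The mountain pass level}\label{S3}

In this section $\nu$ is small, and we omit $(a,b)$ from $m_\nu$ and $M_\nu$.

\subsection{Mountain pass geometric structure}

\begin{lemma}\label{geom}
Let $\xi_0\in T(a,b)$ satisfy $K<\rho_0^2$ and $I_\nu<0$; a local minimizer is an example. Then $M_\nu$ is the infimum of $\max I_\nu$ over all paths in $T(a,b)$ from $\xi_0$ to $\{I_\nu<2m_\nu\}$. The same holds in the radial class. If $M_\nu$ is a critical value, there is a symmetric solution in $T(a,b)$ with $I_\nu=M_\nu$.
\end{lemma}

\begin{proof}
By Lemma \ref{fiber}, $t_{u,v}>1$ at the start of a path and $t_{u,v}<1$ at its end. So the path contains a point where $I_\nu=J\ge M_\nu$.

Conversely, join $\xi_0$ to a given $\xi\in T(a,b)$ by a path $\Gamma$ in $T(a,b)$, and take $s\in(0,1)$ so small that $I_\nu<\rho_0^2/8$ on $s\star\Gamma$. Follow $t\star\xi_0$ from $t=1$ down to $t=s$, where the energy is negative. Then follow $s\star\Gamma$, and then $t\star\xi$ from $t=s$ to a large $t$. The maximum of $I_\nu$ on this path is $J(\xi)$.

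A critical point at level $M_\nu$ satisfies the Pohozaev identity, so it has $J=M_\nu$. Its rearrangement also minimizes $J$ on $D(a,b)\setminus\{0\}$. After a dilation we have $t_{u,v}=1$, and then $J'=I_\nu'$ at this point. It is therefore a symmetric solution.
\end{proof}

Lemmas \ref{fiber} and \ref{geom} also hold for $N=3,4$, with the same proofs. Hence $M_\nu$ is the level used in \cite{ZZZ}.

\subsection{Estimation of the mountain pass level}

\begin{lemma}\label{upper}
\begin{itemize}
\item[(i)] $M_\nu\le m_\nu+\Sigma$.
\item[(ii)] The inequality is strict if $N=5$, or if some relaxed minimizer has $\|u\|_2<a$.
\item[(iii)] $M_\nu\le\Sigma-c\nu^{2/(2-\beta)}$ with $c>0$ independent of $\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U_1$ be a positive radial Aubin--Talenti solution of $-\Delta U=\mu_1U^{p-1}$, and let $U=U_\varepsilon=\varepsilon^{-(N-2)/2}U_1(\cdot/\varepsilon)$. Put $\eta=\varepsilon^{(N-2)/2}$. Since $N\ge5$ and $U\le C\eta|x|^{2-N}$,
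$$
\|\nabla U\|_2^2=\mu_1\|U\|_p^p=N\Sigma,\qquad\|U\|_2^2=C\varepsilon^2,\qquad\int fU=O(\eta)\quad\text{for }f\in L^2\cap L^\infty .
$$

(i) Fix $\nu$ and a relaxed minimizer $(u_0,v_0)$. For $s\in[\frac12,2]$ let $\xi=(\theta u_0+sU,v_0)$. We take $\theta=1$ if $\|u_0\|_2<a$. Otherwise we choose $\theta\in(0,1)$ so that $\|\theta u_0+sU\|_2=a$, and then
\begin{equation}\label{theta}
(1-\theta)a^2=s\int u_0U+O(\varepsilon^2).
\end{equation}
In both cases $\xi\in D(a,b)$ for small $\varepsilon$. As $\varepsilon\to0$, uniformly in $s$,
$$
(K-A-\gamma\nu W)(\xi)\to N\Sigma(s^2-s^p),\qquad I_\nu(\xi)\to m_\nu+g(s),
$$
where $g(s)=N\Sigma(s^2/2-s^p/p)\le g(1)=\Sigma$. So the first quantity vanishes at some $s=s_\varepsilon\to1$. There $I_\nu(\xi)>0$, and hence $M_\nu\le J(\xi)=I_\nu(\xi)\to m_\nu+\Sigma$.

(ii) Take $s=s_\varepsilon$. If $\|u_0\|_2<a$, then $\lambda_1=0$. For $x,y>0$ we have
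$$
(x+y)^p>x^p+px^{p-1}y+y^p,\qquad(x+y)^\alpha\ge x^\alpha+\alpha x^{\alpha-1}y .
$$
With the equation for $u_0$ these give $I_\nu(\xi)<m_\nu+g(s)$.

Now let $N=5$ and $\|u_0\|_2=a$, so that $\eta=\varepsilon^{3/2}$ and $1-\theta=O(\eta)$. Since $p>3$, we have $(x+y)^p\ge x^p+px^{p-1}y+pxy^{p-1}+y^p$. Therefore
$$
I_\nu(\xi)\le I_\nu(\theta u_0,v_0)+s\,\partial_uI_\nu(\theta u_0,v_0)[U]+g(s)-\mu_1\theta s^{p-1}\int u_0U^{p-1}.
$$
The equation for $u_0$ gives
$$
I_\nu(\theta u_0,v_0)=m_\nu+\lambda_1(1-\theta)a^2+O(\eta^2),\qquad
\partial_uI_\nu(\theta u_0,v_0)[U]=-\lambda_1\int u_0U+O(\eta^2).
$$
Also $\int u_0U^{p-1}\ge c\eta$. By \eqref{theta}, $I_\nu(\xi)\le m_\nu+\Sigma+O(\varepsilon^2)-c\varepsilon^{3/2}<m_\nu+\Sigma$ for small $\varepsilon$.

(iii) Fix $\varepsilon$ with $\|U\|_2\le a$. Put $\kappa=\nu^{1/(2-\beta)}$, so that $\nu\kappa^\beta=\kappa^2$. For the pair $(U,s\kappa U)$ with $0<s\le1$ we have $t_{u,v}\to1$ as $\nu\to0$. Hence $J\le\Sigma+(Cs^2-cs^\beta)\kappa^2$. Since $\beta<2$, it suffices to fix $s$ small.
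\end{proof}

\subsection{Compactness}

\begin{lemma}\label{compact}
If $M_\nu<m_\nu+\Sigma$, there is a symmetric solution with $I_\nu=M_\nu$. It lies in $T(a,b)$ if its multipliers are both positive.
\end{lemma}

\begin{proof}
Take a rearranged minimizing sequence for $J$, dilated so that $t_{u_n,v_n}=1$. Then
\begin{equation}\label{coerc}
I_\nu=\tfrac1NK-(1-\tfrac\gamma p)\nu W
\end{equation}
along the sequence, so it is bounded. Let $(u,v)$ be a weak limit, with fiber map $\varphi$. Let $\bar K,\bar A$ be the limits of $K,A$ at $(u_n-u,v_n-v)$ along a subsequence, and put $\psi(t)=t^2\bar K/2-t^p\bar A/p$. As in Lemma \ref{relaxed},
$$
M_\nu\ge\varphi(t)+\psi(t)\qquad\text{for all }t>0 .
$$

Suppose $\bar K>0$. Then $\psi$ is positive and increasing up to some $\bar t\in(0,\infty]$, and $\psi(\bar t)\ge\Sigma$ by \eqref{sob} if $\bar t<\infty$. If $(u,v)=0$, we get $M_\nu\ge\Sigma$. If $t_{u,v}\le\bar t$, we get $M_\nu>J(u,v)$. If $t_{u,v}>\bar t$, Lemma \ref{fiber}(iii) gives $M_\nu\ge m_\nu+\Sigma$. All three are impossible.

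Thus $\bar K=0$, and $(u,v)$ minimizes $J$ on $D(a,b)\setminus\{0\}$, with $t_{u,v}=1$. Since $M_\nu<\Sigma$, \eqref{sob} gives $W>0$. The multiplier rule finishes the proof.
\end{proof}

\section{The asymptotic behavior and the proofs of Theorems \ref{T2} and \ref{T3}}\label{S4}

We consider a sequence $\nu\to0$ and symmetric solutions $(u,v)$ with
\begin{equation}\label{low}
0<I_\nu(u,v)\le m_\nu(a,b)+\Sigma .
\end{equation}
They satisfy $I_\nu=J$. We omit the index of the sequence and pass to subsequences freely. Constants are independent of $\nu$.

\begin{lemma}\label{one}
We have $K_i-A_i\to0$ and $I_\nu\ge\Sigma-2\nu W$. One of $K_1,K_2$ tends to $N\Sigma$ and the other to $0$. If $\mu_1>\mu_2$, then $K_2\to0$. Whenever $K_2\to0$,
\begin{equation}\label{size}
K_2+\nu W\le C\nu^{2/(2-\min\{\beta,\gamma\})}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{coerc} and Lemma \ref{fiber}, $\rho_0^2<K\le N\Sigma+o(1)$ and $\nu W\to0$. Then \eqref{ids} and \eqref{sum} give $K_i-A_i\to0$. By the Sobolev inequality, $\lim K_i$ is either $0$ or at least $\mu_i^{-(N-2)/2}S^{N/2}$. This proves the assertions on the limits. Evaluating $\varphi$ at $(K/A)^{1/(p-2)}\to1$ and using \eqref{sob} gives $I_\nu\ge\Sigma-2\nu W$.

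Let $K_2\to0$. Then $K_2\le2\beta\nu W$ by \eqref{ids}. If $\gamma\le\beta$, then $s=2\beta/(2-\alpha)\in(2,p]$, and
$W\le\|u\|_2^\alpha\|v\|_s^\beta\le CK_2^{\gamma/2}$.
If $\gamma>\beta$, define $s$ by $\alpha/s=1-\beta/p$. Then $s\in(2,p)$, and
$W\le\|u\|_s^\alpha\|v\|_p^\beta\le CK_2^{\beta/2}$.
In both cases \eqref{size} follows.
\end{proof}

\subsection{Splitting off the bubble when $\gamma<\beta$}
In this subsection and the next we assume $\gamma<\beta$ and $K_2\to0$, and we work at scale $L$. By Lemma \ref{one},
\begin{equation}\label{out}
\|v\|_{H^1}+W\le C,\qquad K_1=L^2(N\Sigma+o(1)),\qquad\delta A_1=L^2(N\Sigma+o(1)).
\end{equation}
Let $h=\log L$, and define
$$
w=\min\{u,h\},\qquad z=(u-h)_+,\qquad\sigma=\int(u^2-w^2)=\int(z^2+2hz).
$$
Define $R$ by $h^2|B_R|=a^2$. Then $R\to0$, and $u=w$ outside $B_R$.

\begin{lemma}\label{coupling}
We have $\int(u^\alpha-w^\alpha)v^\beta\le CR^\omega\sigma$, where $\omega=\frac{2(\beta-\gamma)}{2-\beta}>0$.
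\end{lemma}

\begin{proof}
Let $g=\frac{N\alpha-4}{2(2-\beta)}>0$. The condition $\gamma<\beta$ is equivalent to $g<\frac{N-2}2$. For $0<r\le\rho$ put
$$
G_\rho[F](r)=\int_r^\rho t^{1-N}\int_0^ts^{N-1}F(s)\,ds\,dt .
$$
Then $G_\rho[r^{-2-j}]\le Cr^{-j}$ for $0<j<N-2$, and $G_\rho[r^{-2+j}]\le C\rho^j$ for $j>0$. Since $\lambda_2\ge0$,
\begin{equation}\label{green}
v\le v(\rho)+G_\rho[\delta\mu_2v^{p-1}+\beta u^\alpha v^{\beta-1}]\qquad\text{on }(0,\rho].
\end{equation}

\emph{Step 1.} Let $Q=\sup_{0<r\le1}r^gv(r)$, which is finite. We have $v^{p-2}\le Cr^{-2}$ and $u^\alpha\le Cr^{-N\alpha/2}$, while $N\alpha/2+g(\beta-1)=2+g$. So \eqref{green} with $\rho=1$ gives
\begin{equation}\label{Q}
Q\le C+C\delta Q+CQ^{\beta-1}.
\end{equation}
As $\beta<2$ and $\delta\to0$, $Q$ is bounded. In particular $v^{p-2}\le Cr^{-2+j}$ on $(0,1]$, with $j=2-g(p-2)>0$.

\emph{Step 2.} Put $k'=\alpha/(2-\beta)>1$ and
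$$
\Phi_0=R^{-g},\qquad\Phi_1=\sigma^{k'/2}r^{-g},\qquad\Phi=\Phi_0+\Phi_1 .
$$
The function $u^2-w^2$ is nonincreasing, and $\alpha<2$. Hence
\begin{equation}\label{excess}
u^\alpha-w^\alpha\le(u^2-w^2)^{\alpha/2}\le C\sigma^{\alpha/2}r^{-N\alpha/2}=Cr^{-2}\Phi_1^{2-\beta}.
\end{equation}
Also $w^\alpha\le h^\alpha=CR^{-2}\Phi_0^{2-\beta}$. Therefore, on $(0,R]$,
$$
u^\alpha\Phi^{\beta-1}\le C\big(R^{-2}\Phi_0+r^{-2}\Phi_1+r^{-2}\Phi_1^{2-\beta}\Phi_0^{\beta-1}\big).
$$
It follows that $G_R[u^\alpha\Phi^{\beta-1}]\le C\Phi$. By Step 1, $G_R[v^{p-2}\Phi]\le C\Phi$ and $v(R)\le C\Phi_0$. So \eqref{green} with $\rho=R$ shows that $\sup_{(0,R]}v/\Phi$ also satisfies \eqref{Q}. Thus $v\le C\Phi$ in $B_R$.

\emph{Step 3.} By concavity, $u^\alpha-w^\alpha\le h^{\alpha-2}(u^2-w^2)$. We use this bound against $\Phi_0^\beta$, and \eqref{excess} against $\Phi_1^\beta$. Since $N(2-\alpha)/2-g\beta=\omega$ and $\alpha+k'\beta=2k'$,
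$$
\int(u^\alpha-w^\alpha)v^\beta\le Ch^{\alpha-2}R^{-g\beta}\sigma+C\sigma^{k'}\int_0^Rr^{\omega-1}dr\le CR^\omega(\sigma+\sigma^{k'}).
$$
Finally $\sigma^{k'}\le C\sigma$, because $k'>1$ and $\sigma\le a^2$.
\end{proof}

\begin{lemma}\label{split}
The function $w$ is bounded in $H^1$, $\sigma>0$, and there are numbers $t\to1$ such that
\begin{equation}\label{key}
E(t\star(w,v))\le e(a,b)+
\begin{cases}o(1)\,\sigma,&N\ge6,\\ o(1)\,\sigma^{3/4},&N=5.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $Z=\delta\int(h^{p-1}z+hz^{p-1})$. Then $0\le\delta\int(u^p-w^p-z^p)\le CZ$.

If $N\ge6$, then $2<p\le3$, so $hz^{p-1}\le h^{p-2}(hz+z^2)$. Hence $Z\le C\delta h^{p-2}\sigma=o(1)\sigma$.

If $N=5$, then $p=\frac{10}3$, $\delta=L^{-4/3}$, and $\int z^p\le CL^{10/3}$ by \eqref{out}. H\"older's inequality gives $\int z^{7/3}\le\sigma^{3/4}(\int z^p)^{1/4}$. Hence
$Z\le C\delta h^{p-2}\sigma+ChL^{-1/2}\sigma^{3/4}=o(1)\sigma^{3/4}$.

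Testing the first equation with $w$ gives
$$
\|\nabla w\|_2^2\le\delta\mu_1\int u^{p-1}w+\alpha W\le C\delta h^{p-2}a^2+CZ+\alpha W\le C .
$$
Since $K_1=\|\nabla w\|_2^2+\|\nabla z\|_2^2$, both $\|\nabla z\|_2^2$ and $\delta\mu_1\|z\|_p^p$ equal $L^2(N\Sigma+o(1))$. In particular $\sigma>0$. The maximum of $E(t\star(z,0))$ is attained at some $t\to1$, and it is at least $L^2\Sigma$ by \eqref{sob}. For this $t$, by \eqref{low} and $I_\nu=J$,
\begin{align*}
e(a,b)+L^2\Sigma&\ge E(u,v)\ge E(t\star(u,v))\\
&\ge L^2\Sigma+E(t\star(w,v))-CZ-C\int(u^\alpha-w^\alpha)v^\beta .
\end{align*}
Lemma \ref{coupling} now gives \eqref{key}.
\end{proof}

\subsection{Positivity of the multipliers}

\begin{lemma}\label{mult}
Eventually $\lambda_1>0$ and $\lambda_2>0$.
\end{lemma}

\begin{proof}
Let $K(w,v)\to K_0$ and $W(w,v)\to W_0$. For fixed $s>0$ we have $E(s\star(w,v))\ge e(a,b)$. Together with \eqref{key}, this shows that $s^2K_0/2-s^\gamma W_0$ has a negative minimum at $s=1$. So $K_0=\gamma W_0>0$. By the second Nehari identity,
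$$
\lambda_2\|v\|_2^2\ge\beta W(w,v)-K(w,v)\to(\beta-\gamma)W_0>0 .
$$

Suppose that $\lambda_1=0$ along the sequence. Let $(w,v)\rightharpoonup(u_0,v_0)$ in $H^1$. Then $W(u_0,v_0)=W_0>0$, so $\lambda_2$ is bounded by \eqref{sum}. Away from the origin $u$ and $v$ are locally bounded, so $(u,v)\to(u_0,v_0)$ in $C^1_{\rm loc}(\R^N\setminus\{0\})$. The limit lies in $H^1$, and hence it solves \eqref{scaled} with $\delta=0$, $\tau=1$ in all of $\R^N$. It is therefore positive and $C^2$.

Put $x_1=-ru'/u\ge0$ and $x_2=-rv'/v\ge0$. Fix $r_0\in(0,1)$ such that the corresponding sum for $(u_0,v_0)$ is at most $\frac1{2p}$ on $(0,r_0]$. If $x_1+x_2<\frac1p$ on all of $(0,r_0]$, then $u\le Cr^{-1/p}$ there. Then $\|u\|_p$ is bounded, contrary to \eqref{out}. So there is a largest $\rho\le r_0$ at which $x_1+x_2=\frac1p$. By the $C^1$ convergence $\rho\to0$. Integrating over $[\rho,r_0]$ gives
\begin{equation}\label{flat}
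c\le u(\rho),\,v(\rho)\le C\rho^{-1/p}.
\end{equation}
Consider the Pohozaev function
$$
\Pi(r)=r^N\Big(\frac{u'^2+v'^2-\lambda_2v^2}2+\frac\delta p(\mu_1u^p+\mu_2v^p)+u^\alpha v^\beta\Big)+\frac{N-2}2r^{N-1}(uu'+vv').
$$
It satisfies $\Pi(0)=0$ and $\Pi'=r^{N-1}(d\,u^\alpha v^\beta-\lambda_2v^2)$. By \eqref{flat},
\begin{equation}\label{neg}
\begin{aligned}
\Pi(\rho)&\le\tfrac12\rho^{N-2}\big[u^2x_1(x_1-N+2)+v^2x_2(x_2-N+2)\big]+C\rho^{N-1}\\
&\le-c\rho^{N-2}+C\rho^{N-1}.
\end{aligned}
\end{equation}
On the other hand, let $y=(v-v(\rho))_+$ and $W_\rho=\int_{B_\rho}u^\alpha v^\beta$. Test the second equation with $y$, and use \eqref{flat} and $\|\nabla y\|_2\le C$. This gives
$$
\|\nabla y\|_2^2\le\delta\mu_2\int_{B_\rho}v^p+\beta W_\rho\le C\delta\|\nabla y\|_2^2+C\rho^{N-1}+\beta W_\rho .
$$
Poincar\'e's inequality then yields $\int_{B_\rho}v^2\le C\rho^2W_\rho+C\rho^{N-1}$. Integrating $\Pi'$, we get $\Pi(\rho)\ge-C\rho^{N-1}$. This contradicts \eqref{neg} as $\rho\to0$.
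\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(i), (ii) and Theorem \ref{T3}(i)]
Here $\gamma<\beta$. We may assume that $K_2\to0$ in Lemma \ref{one}. This is automatic if $\mu_1>\mu_2$. If $\mu_1=\mu_2$, then $\gamma<\min\{\alpha,\beta\}$, and the components may be exchanged; $R_1=\infty$ for either order.

Let $N=5$. By Lemmas \ref{upper}(ii) and \ref{compact}, there is a symmetric solution at the level $M_\nu<m_\nu+\Sigma$. By Lemma \ref{mult}, its multipliers are positive for small $\nu$. So it lies in $T(a,b)$.

Let $N\ge6$ and $a/b<R_1$; this holds for all masses if $\gamma\le\alpha$. Suppose that solutions satisfying \eqref{low} exist along a sequence $\nu\to0$. Since $\|w\|_2^2\le a^2-\sigma$, Corollary \ref{cost} and \eqref{key} give
$$
e(a,b)+c\sigma\le E(t\star(w,v))\le e(a,b)+o(1)\sigma .
$$
This is impossible because $\sigma>0$. So for small $\nu$ no symmetric solution satisfies \eqref{low}. By Lemmas \ref{upper}(i) and \ref{compact}, $M_\nu=m_\nu+\Sigma$. By Lemma \ref{geom}, this is not a critical value. The level $m_\nu$ is attained by Corollary \ref{cost}.
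\end{proof}

\subsection{Loss of mass}
The two remaining statements use the following comparison.

\begin{lemma}\label{tail}
Let $1<\theta<2$ and $s,c_0,C_0>0$. Let $y\in C^2$ be positive, radial and nonincreasing, with $\|y\|_2\le C_0$ and
$$
-\Delta y+c_0y\le C_0r^{-s}y^{\theta-1}\qquad\text{for }r>1 .
$$
Then $y\le Cr^{-s/(2-\theta)}$ for $r\ge1$, where $C$ depends only on $N,\theta,s,c_0,C_0$.
\end{lemma}

\begin{proof}
Let $\psi=r^{-s/(2-\theta)}$. Young's inequality gives $-\Delta y+\frac{c_0}2y\le C\psi$. Beyond some radius $r_1\ge1$ we have $-\Delta\psi+\frac{c_0}2\psi\ge\frac{c_0}4\psi$. Since $y\le C$ on $[1,r_1]$ and $y\to0$ at infinity, the maximum principle applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(iii)]
Let $\kappa=\nu^{1/(2-\beta)}$. Since $\gamma>\beta$, we have $L^{-2}=o(\kappa^2)$. So Lemma \ref{upper}(iii) gives $M_\nu\le\Sigma-c\kappa^2<m_\nu+\Sigma$, and Lemma \ref{compact} provides symmetric solutions at level $M_\nu$. Consider any such solutions, with $\nu\to0$, in the original variables.

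By Lemma \ref{one}, $\nu W\ge c\kappa^2$. If $K_1\to0$, then $\mu_1=\mu_2$, and the counterpart of \eqref{size} forces $\min\{\alpha,\gamma\}\le\beta$. By \eqref{label} this means $\alpha=\beta$, and we exchange the components. So we may assume $K_2\to0$. Then
$$
K_2\le C\kappa^2,\qquad\nu W\sim\kappa^2,\qquad\Sigma-M_\nu\sim\kappa^2 .
$$
We claim that $\|v\|_2\to0$. By Lemma \ref{geom}, this completes the proof. Suppose instead that $\|v\|_2\ge c>0$.

\emph{Step 1: $\lambda_1\ge c\kappa^2$.} Test the second equation with $y=\min\{v,\kappa^2\}$. Since $\|v\|_p\le C\kappa$ and $p<4$,
$$
\int vy\ge\|v\|_2^2-\kappa^{-2(p-2)}\|v\|_p^p\ge\|v\|_2^2-C\kappa^{4-p}\ge c .
$$
As $\gamma>\beta$, we can fix $\varepsilon\in(0,1)$ so small that $\alpha/s=1-(\beta-\varepsilon)/p$ defines $s\in(2,p)$. Using $v^{\beta-1}y\le\kappa^{2\varepsilon}v^{\beta-\varepsilon}$, we get
$$
c\lambda_2\le\mu_2\|v\|_p^p+\beta\nu\kappa^{2\varepsilon}\|u\|_s^\alpha\|v\|_p^{\beta-\varepsilon}\le C(\kappa^p+\kappa^{2+\varepsilon})=o(\kappa^2).
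$$
Now \eqref{sum} gives $\lambda_1\ge c\kappa^2$.

\emph{Step 2: decay of $u$.} We pass to the scale $\ell=1/\kappa$. There
$$
\lambda_1\ge c,\qquad\|v\|_{H^1}\le C,\qquad\delta\to0,\qquad\tau=\kappa^{\gamma-\beta}\to0 .
$$
For $r\ge1$ we have $\delta\mu_1u^{p-2}\le\lambda_1/2$ and $v^\beta\le Cr^{-N\beta/2}$. By Lemma \ref{tail}, $u\le Cr^{-Nk/2}$ for $r\ge1$, where $k=\beta/(2-\alpha)$. Define $q$ by
$$
\frac\alpha q=\frac{2-\beta}2+\frac2N .
$$
The inequality $q<2$ is equivalent to $\gamma<2$. The inequality $kq>2$ is equivalent to $\gamma>2-\alpha$, which holds since $\gamma>\beta>1$. Hence $\int u^q\le C$.

\emph{Step 3.} Since $\lambda_2\ge0$, the function $v$ is bounded by the Newtonian potential of the right-hand side of its equation. For $N\ge5$ this potential maps $L^{2N/(N+4)}$ into $L^2$, by the Hardy--Littlewood--Sobolev inequality. With H\"older's inequality we obtain
$$
\|v\|_2\le C\delta\|v\|_p^{p-2}\|v\|_2+C\tau\|u\|_q^\alpha\|v\|_2^{\beta-1}\le C(\delta+\tau)\to0 .
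$$
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
We claim that there is $R_2=R_2(N,\alpha,\beta)\ge1$ such that, for $a\ge b$ and small $\nu$, every relaxed minimizer has $\|u\|_2\le R_2b$. Dividing $(u,v)$ by $b$ only changes $\mu_i$ and $\nu$, so let $b=1$. We work at scale $L$. The constants below are independent of $a,\mu_1,\mu_2$, although the smallness of $\nu$ is not.

Since $\gamma>\alpha$, the relation $\beta/q=1-\alpha/p$ defines $q\in(2,p)$, and $W\le\|u\|_p^\alpha\|v\|_q^\beta\le CK^{\gamma/2}$. Also $K/4-W\le e(a,1)\le-c$. So $K\le C$ and $W\ge c$. By \eqref{ids},
$$
\lambda_2\ge\beta W-K=(\beta-\gamma)W-o(1)\ge c .
$$
Moreover $u\le Cr^{-(N-2)/2}$, so $\delta\mu_1u^{p-2}\le o(1)r^{-2}$. Similarly $\delta\mu_2v^{p-2}\le\lambda_2/2$ for $r\ge1$.

Fix $s_*\in(\frac N2,N-2)$. Suppose that $u\le Cr^{-s}$ for $r\ge1$, with $\frac{N-2}2\le s<s_*$. By Lemma \ref{tail}, $v\le Cr^{-k's}$, where $k'=\alpha/(2-\beta)$. Hence
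$$
-\Delta u-o(1)r^{-2}u\le Cr^{-(2k'-1)s}\qquad\text{for }r>1 .
$$
Put $s'=\min\{(2k'-1)s-2,\,s_*\}$. The condition $\gamma>\alpha$ is equivalent to $k'>\frac N{N-2}$, so
$$
(2k'-1)s-2-s\ge(k'-1)(N-2)-2>0 .
$$
A large multiple of $r^{-s'}$ is a supersolution on $r>1$ with finite Dirichlet integral. By Hardy's inequality the comparison principle applies, and $u\le Cr^{-s'}$. After finitely many steps $u\le Cr^{-s_*}$ for $r\ge1$. Together with $\|u\|_p\le C$, this proves the claim.

Let $a/b>R_2$. Then every relaxed minimizer has $\|u\|_2<a$. The rearrangement of a minimizer on $T(a,b)$ would be a relaxed minimizer, so $m_\nu$ is not attained. By Lemmas \ref{upper}(ii) and \ref{compact}, there is a symmetric solution at level $M_\nu$. By Lemma \ref{mult} its multipliers are positive, so it lies in $T(a,b)$. Comparison with part (i) shows that $R_1\le R_2$.
\end{proof}

\end{document}
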